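\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newcommand{\SSR}{\mathsf{SSR}}
\newcommand{\FRP}{\mathsf{FRP}}
\newcommand{\WRP}{\mathsf{WRP}}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\MAplus}{\mathsf{MA}^+(\sigma\text{-closed})}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\rest}{{\restriction}}
\newcommand{\st}{\;|\;}
\newcommand{\sub}{\subseteq}
\newcommand{\cat}{{{}^\frown}}
\newcommand{\seq}[2]{\langle #1\;|\;#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
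\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\begin{document}

\title{Semistationary reflection, ladder systems, and Fodor-type reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E05, 03E35, 03E55, 03E57}
\keywords{Semistationary reflection, Fodor-type reflection principle, ladder system uniformization, forcing axioms}

\begin{abstract}
We show that the semistationary reflection principle $\SSR$ does not imply the Fodor-type reflection principle $\FRP$. From a strongly compact cardinal, we obtain a model of $\SSR+\CH$ in which $\FRP(\omega_2)$ fails. Under $\GCH$, we determine exactly which instances of $\FRP$ follow from $\SSR$: the principle $\FRP(\lambda)$ follows if $\lambda$ is the successor of a cardinal of uncountable cofinality, and, relative to a supercompact cardinal, it can fail at any other regular $\lambda\ge\omega_2$. The second construction also separates $\PFA+\SSR$ from $\FRP$. Moreover, it answers a question of Rinot: $\GCH$ is consistent with a ladder system having the uniformization property on a subset of $S^{\aleph_{\omega+1}}_\omega$ which reflects stationarily often.
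\end{abstract}

\maketitle

\section{Introduction}

In their work on Martin's Maximum, Foreman, Magidor \& Shelah \cite{FMS} derived from the reflection of stationary sets the principle $(\dagger)$ that every stationary set preserving forcing is semiproper. Shelah then showed that $(\dagger)$ is itself equivalent to a reflection principle, the semistationary reflection principle $\SSR$. Although $\SSR$ is strictly weaker than stationary set reflection, it retains many of its consequences, among them the reflection of stationary sets of ordinals of countable cofinality, the failure of $\Box(\lambda)$ and the singular cardinal hypothesis; see Sakai \cite{Sakai} and Sakai \& Veli\v{c}kovi\'c \cite{SV}.

Another group of consequences of stationary set reflection is captured by the Fodor-type reflection principle $\FRP$ of Fuchino, Juh\'asz, Soukup, Szentmikl\'ossy \& Usuba \cite{FJSSU}. It is equivalent to the reflection, down to size $\omega_1$, of the nonmetrizability of locally compact spaces, and also to that of the uncountability of the coloring number of graphs \cite{FSSU}. Both $\SSR$ and $\FRP$ follow from the reflection principle $\RP$, and both follow from Rado's Conjecture; see Doebler \cite{Doebler} and the survey \cite{FR}. Since $\FRP$ is preserved by c.c.c.\ forcing, while $\SSR$ bounds the continuum, $\FRP$ does not imply $\SSR$. As far as we know, it has been open whether $\SSR$ implies $\FRP$.

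In this article, we show that it does not, and we locate the instances of $\FRP$ that can fail. On the positive side, Theorem \ref{thm:diamond} says that $\SSR$ implies $\FRP(\lambda)$ if $\diamondsuit$ holds on all stationary subsets of $S^\lambda_\omega$. So a counterexample has to involve a failure of $\diamondsuit$, and we use a strong one, a ladder system with the $\omega_1$-uniformization property. Such a system refutes $\FRP$. But it also allows a countable model to absorb the supremum of any ladder it meets infinitely, without gaining countable ordinals. As a result, in order to verify $\SSR$, one only has to reflect stationary sets of models which already contain all these suprema. This is Theorem \ref{thm:reduction}, on which all of our separations rest.

These separations are carried out in Section \ref{sec:separations}. In Theorem \ref{thm:omega2}, we start from a strongly compact cardinal and force $\SSR+\CH$ together with the failure of $\FRP(\omega_2)$, and in fact of $\FRP(\lambda)$ for all regular $\lambda\ge\omega_2$ up to any given bound. The closest earlier result is due to Krueger \cite{Krueger}, who showed that $\WRP(\omega_2)$ does not imply $\RP(\omega_2)$. Since $\SSR$ implies $\WRP(\omega_2)$ and $\RP(\omega_2)$ implies $\FRP(\omega_2)$, we get a stronger conclusion on both sides. In Theorem \ref{thm:gch}, we use a different forcing to make $\FRP(\lambda)$ fail when $\lambda$ is inaccessible or the successor of a strong limit cardinal of countable cofinality. This forcing preserves $\GCH$ and $\PFA$. Under $\GCH$, it applies to precisely the cardinals left out by our positive result; see Corollary \ref{cor:dichotomy}.

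The second construction also solves a problem about uniformization. Shelah \cite{Sh186} showed that $\GCH$ is consistent with uniformization on a \emph{nonreflecting} stationary subset of the successor of a singular cardinal, and Gitik \& Rinot \cite{GR} showed that $\diamondsuit$ can fail on a reflecting one. Rinot \cite[Question 4]{Rinot} asked whether $\GCH$ is consistent with the existence of a singular $\mu$ and a ladder system with the uniformization property on a subset of $S^{\mu^+}_{\cf(\mu)}$ that reflects stationarily often. Corollary \ref{cor:rinot} gives a positive answer, for $\mu=\aleph_\omega$.

\section{Reflection principles}

This section collects the principles to be compared and some elementary facts about ladder systems.

\subsection{Stationary and semistationary reflection}

We write $S^\lambda_\omega=\{\alpha<\lambda\st\cf(\alpha)=\omega\}$, and $[W]^\omega$ is the set of at most countable subsets of $W$. For uncountable $W$, a set $T\sub[W]^\omega$ is stationary iff for every $F:W^{<\omega}\to W$, some member of $T$ is closed under $F$. A \emph{filtration} of a set $W$ of size $\omega_1$ is an increasing continuous sequence $\seq{y_i}{i<\omega_1}$ of countable sets with union $W$. By Fodor's lemma, if $\zeta_i\in y_i$ for stationarily many $i$, then $i\mapsto\zeta_i$ is constant on a stationary set. The letter $\chi$ always denotes a sufficiently large regular cardinal.

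\begin{defn}
For $\theta\ge\omega_2$, the principle $\WRP(\theta)$ says that for every stationary $T\sub[\theta]^\omega$, there is a $W$ of size $\omega_1$ such that $\omega_1\sub W\sub\theta$ and $T\cap[W]^\omega$ is stationary in $[W]^\omega$. For regular $\theta$, the principle $\RP(\theta)$ requires in addition that the order type of $W$ has cofinality $\omega_1$. We omit $\theta$ when all instances are asserted.
\end{defn}

\begin{defn}[Shelah {\cite[Ch.~XIII]{PIF}}]
For countable sets $x,y$, write $x\sqsubseteq y$ if $x\sub y$ and $x\cap\omega_1=y\cap\omega_1$. If $T\sub[\theta]^\omega$ and $\omega_1\sub W\sub\theta$, then $T$ is \emph{semistationary in $W$} if
\[\{y\in[W]^\omega\st\exists x\in T\quad x\sqsubseteq y\}\]
is stationary in $[W]^\omega$. The principle $\SSR$ says that for every $\theta\ge\omega_2$, every $T\sub[\theta]^\omega$ which is semistationary in $\theta$ is semistationary in some $W$ of size $\omega_1$.
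\end{defn}

Clearly, $\WRP$ implies $\SSR$. We will refer to the following known results.

\begin{fact}\label{fact:SSR}
$\SSR$ is equivalent to $(\dagger)$ \textnormal{(Shelah \cite[Ch.~XIII, 1.7]{PIF})}, and it has the following consequences.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item\label{item:refl} For regular $\lambda\ge\omega_2$, every stationary $S\sub S^\lambda_\omega$ reflects, that is, $S\cap\gamma$ is stationary in $\gamma$ for some $\gamma<\lambda$ of uncountable cofinality \textnormal{(Sakai \cite{Sakai})}.
\item\label{item:SCH} The singular cardinal hypothesis \textnormal{(Sakai \& Veli\v{c}kovi\'c \cite{SV})}.
\item $\WRP(\omega_2)$ \textnormal{(Feng, Jech \& Zapletal \cite[Theorem 3.5]{FJZ})}.
\end{enumerate}
\end{fact}

The axiom $\MAplus$ says that, given a $\sigma$-closed forcing $\Q$, $\omega_1$ many dense subsets of $\Q$ and a $\Q$-name $\dot A$ for a stationary subset of $\omega_1$, there is a filter $F$ meeting the dense sets such that $\{i<\omega_1\st\exists q\in F\ q\Vdash i\in\dot A\}$ is stationary.

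\begin{fact}[see \cite{FMS}]\label{fact:MA}
$\MAplus$ implies $\WRP$. Relative to a supercompact cardinal, it is consistent with $\GCH$, and it is consistent with $\PFA$.
\end{fact}

The two models are the L\'evy collapse of a supercompact cardinal to $\omega_2$ over a model of $\GCH$, and the standard model of $\PFA^+$.

\subsection{Fodor-type reflection and ladder systems}

\begin{defn}[\cite{FJSSU}]
For regular $\lambda\ge\omega_2$, the principle $\FRP(\lambda)$ says that for every stationary $E\sub S^\lambda_\omega$ and every $g:E\to[\lambda]^\omega$, there is an $I\sub\lambda$ of size $\omega_1$ such that
\begin{enumerate}[label=(\arabic*)]
\item the order type of $I$ has cofinality $\omega_1$,
\item $g(\alpha)\sub I$ for all $\alpha\in E\cap I$,
\item every function $f$ on $E\cap I$ with $f(\alpha)\in g(\alpha)\cap\alpha$ for all $\alpha$ is constant on a stationary subset of $\sup I$.
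\end{enumerate}
The principle $\FRP$ says that $\FRP(\lambda)$ holds for all regular $\lambda\ge\omega_2$.
\end{defn}

It is shown in \cite{FJSSU} that $\RP(\lambda)$ implies $\FRP(\lambda)$.

\begin{defn}
A \emph{ladder system} on a set $E\sub S^\lambda_\omega$ is a sequence $\vec c=\seq{c_\alpha}{\alpha\in E}$, where $c_\alpha$ is a cofinal subset of $\alpha$ of order type $\omega$. We write $c_\alpha(n)$ for its $n$-th element. The system is \emph{free} if there are pairwise disjoint cofinite sets $d_\alpha\sub c_\alpha$, for $\alpha\in E$.

Let $f:\lambda\times\omega\to\omega_1$. A partial function $u$ \emph{uniformizes $f$ along $c_\alpha$} if for all but finitely many $n$, we have $c_\alpha(n)\in\dom(u)$ and $u(c_\alpha(n))=f(\alpha,n)$. The system $\vec c$ has \emph{$\omega_1$-uniformization} if for every such $f$, there is a $u:\lambda\to\omega_1$ which uniformizes $f$ along every $c_\alpha$.
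\end{defn}

\begin{obs}\label{obs:notFRP}
Let $\vec c$ be a ladder system on $E\sub S^\lambda_\omega$ with $\omega_1$-uniformization. Then every subsystem of $\vec c$ of size at most $\omega_1$ is free. Hence $\FRP(\lambda')$ fails whenever $\omega_2\le\lambda'\le\lambda$, $\lambda'$ is regular and $E\cap\lambda'$ is stationary in $\lambda'$.
\end{obs}

\begin{proof}
Given $e\sub E$ and an injection $h:e\to\omega_1$, let $u$ uniformize a function $f$ with $f(\alpha,n)=h(\alpha)$ for $\alpha\in e$. The sets $d_\alpha=\{\zeta\in c_\alpha\st u(\zeta)=h(\alpha)\}$ show that $\vec c\rest e$ is free. In particular, $\vec c\rest e$ has an injective choice function. So no $I$ witnesses $\FRP(\lambda')$ for the set $E\cap\lambda'$ and the function $g(\alpha)=c_\alpha$.
\end{proof}

The following facts about freeness are standard.

\begin{lem}\label{lem:free}
Let $\vec c$ be a ladder system on a set $e$.
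\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item\label{item:ctble} If $e$ is countable, then $\vec c$ is free.
\item\label{item:two} If $e=e_0\cup e_1$ and both $\vec c\rest e_0$ and $\vec c\rest e_1$ are free, then so is $\vec c$.
\item\label{item:limit} Suppose that $e\sub\gamma$, where $\gamma$ is a limit ordinal, and that $\vec c\rest(e\cap\beta)$ is free for all $\beta<\gamma$. If $\cf(\gamma)=\omega$, or if $\vec c\rest(e\cap C)$ is free for some club $C\sub\gamma$, then $\vec c$ is free.
\end{enumerate}
\end{lem}

\begin{proof}
Distinct ladders have finite intersection, and \ref{item:ctble} follows. For \ref{item:two}, we may assume that $e_0\cap e_1=\emptyset$. Choose sets $d_\alpha$ witnessing freeness on $e_0$ and on $e_1$, and join $\alpha$ to $\beta$ if $d_\alpha\cap d_\beta\neq\emptyset$. In this graph, all degrees are countable, so all components are countable. Now shrink the sets $d_\alpha$ within each component, using \ref{item:ctble}.

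For \ref{item:limit}, if $\cf(\gamma)=\omega$, then any club $C$ of order type $\omega$ is as in the second hypothesis. So fix such a $C$, with $0\in C$. For consecutive members $\beta<\beta'$ of $C$, the ladders indexed in $(\beta,\beta')$ have pairwise disjoint cofinite subsets contained in $(\beta,\beta')$. Thus $\vec c\rest(e\setminus C)$ is free, and \ref{item:two} applies.
\end{proof}

\section{Positive results}

\subsection{When $\diamondsuit$ holds}

We first show that the implication from $\SSR$ to $\FRP(\lambda)$ holds in the presence of enough guessing. The idea of using guessing to control the cofinality of reflection points is due to K\"onig, Larson \& Yoshinobu \cite{KLY}, and the choice of a reflection point with least supremum follows \cite{Sakai} and \cite{SV}.

\begin{thm}\label{thm:diamond}
Assume $\SSR$. Let $\lambda\ge\omega_2$ be regular, and suppose that $\diamondsuit(E)$ holds for every stationary $E\sub S^\lambda_\omega$. Then $\FRP(\lambda)$ holds.
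\end{thm}

\begin{proof}
Let $E$ and $g$ be given. Let $E'$ be the stationary set of those $\alpha\in E$ above $\omega_1$ such that $g(\beta)\sub\alpha$ for all $\beta\in E\cap\alpha$. By $\diamondsuit(E')$, there are functions $F_\alpha:\alpha^{<\omega}\to\alpha$, for $\alpha\in E'$, such that every $F:\lambda^{<\omega}\to\lambda$ extends some $F_\alpha$. Pick a countable cofinal $x_\alpha\sub\alpha$ which contains $g(\alpha)\cap\alpha$ and is closed under $F_\alpha$. Then $T=\{x_\alpha\st\alpha\in E'\}$ is stationary.

Among the sets $W$ of size $\omega_1$ in which $T$ is semistationary, choose one for which $\gamma=\sup\{\zeta+1\st\zeta\in W\}$ is least. Let $\seq{y_i}{i<\omega_1}$ be a filtration of $W$. There are a stationary $A\sub\omega_1$ and ordinals $\alpha_i\in E'$ such that for $i\in A$, we have $x_{\alpha_i}\sqsubseteq y_i$ and $y_i\cap\omega_1=i$. The $\alpha_i$ are distinct, since $x_{\alpha_i}\cap\omega_1=i$.

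Suppose that $y_i\not\sub\alpha_i$ for stationarily many $i\in A$. Then a single $\beta\in W$ belongs to $y_i\setminus\alpha_i$ for stationarily many $i\in A$. For these $i$, we have $x_{\alpha_i}\sqsubseteq y_i\cap\beta$. So $T$ is semistationary in $W\cap\beta$, contradicting the minimality of $\gamma$.

We may therefore assume that $y_i\sub\alpha_i$, and so $\sup y_i=\alpha_i$, for all $i\in A$. Then $\seq{\alpha_i}{i\in A}$ is strictly increasing and cofinal in $\gamma$. It follows that $\cf(\gamma)=\omega_1$ and that $g(\beta)\sub\gamma$ for all $\beta\in E\cap\gamma$. Let $I$ be the closure of $\{\alpha_i\st i\in A\}$ under $g$, a cofinal subset of $\gamma$ of size $\omega_1$. If $f(\alpha)\in g(\alpha)\cap\alpha$ for all $\alpha\in E\cap I$, then $f(\alpha_i)\in y_i$ for $i\in A$, so $f(\alpha_i)$ is constant for $i$ in a stationary $A'\sub A$. Since $i\mapsto\sup y_i$ is monotone, continuous and cofinal in $\gamma$, the set $\{\alpha_i\st i\in A'\}$ is stationary in $\gamma$.
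\end{proof}

\begin{fact}[Shelah \cite{Sh922}]
If $\mu$ is an uncountable cardinal and $2^\mu=\mu^+$, then $\diamondsuit(E)$ holds for every stationary $E\sub\{\alpha<\mu^+\st\cf(\alpha)\neq\cf(\mu)\}$.
\end{fact}

\begin{cor}\label{cor:positive}
Assume $\SSR$. If $\cf(\mu)>\omega$ and $2^\mu=\mu^+$, then $\FRP(\mu^+)$ holds.
\end{cor}

\subsection{Using uniformization}

In the opposite situation, where some ladder system has uniformization, we obtain a criterion for $\SSR$. It is phrased in terms of the following notion. Related classes of countable sets, defined by the size of their intersection with the ladder at their supremum, were considered by K\"onig \cite{Konig} and Sakai \cite{SakaiSlides}.

\begin{defn}
Let $\vec c$ be a ladder system on $E$. A set $y$ is \emph{$\vec c$-closed} if $\alpha\in y$ whenever $\alpha\in E$ and $c_\alpha\cap y$ is infinite.
\end{defn}

\begin{lem}\label{lem:closure}
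Let $\vec c$ be a ladder system on $E\sub S^\lambda_\omega$ with $\omega_1$-uniformization, and let $M\prec H_\chi$ be countable, with $\lambda,\vec c\in M$. Then there is a countable, $\vec c$-closed $M^*\prec H_\chi$ with $M\sqsubseteq M^*$.
\end{lem}

\begin{proof}
Suppose that $\alpha\in E$ and that $c_\alpha\cap M$ is infinite. Let
\[M[\alpha]=\{h(\alpha)\st h\in M\text{ is a function with domain }\lambda\}.\]
As usual, $M\cup\{\alpha\}\sub M[\alpha]\prec H_\chi$. We claim that $M\sqsubseteq M[\alpha]$. Let $h\in M$ be such that $h(\alpha)<\omega_1$. We may assume that $h:\lambda\to\omega_1$. By elementarity, some $u\in M$ uniformizes the function $f(\beta,n)=h(\beta)$ along all ladders of $\vec c$. Since $c_\alpha\cap M$ is infinite, there is a $\zeta\in c_\alpha\cap M$ with $u(\zeta)=h(\alpha)$. So $h(\alpha)\in M$, as claimed.

Now assume that the lemma fails for $M$. Define a continuous $\sqsubseteq$-increasing chain $\seq{M_i}{i<\omega_1}$, starting with $M_0=M$. Given $M_i$, which is not $\vec c$-closed, pick $\alpha_i\in E\setminus M_i$ such that $c_{\alpha_i}\cap M_i$ is infinite, and let $M_{i+1}=M_i[\alpha_i]$. The $\alpha_i$ are distinct, so by Observation \ref{obs:notFRP}, there are pairwise disjoint cofinite sets $d_i\sub c_{\alpha_i}$. Choosing $\zeta_i\in d_i\cap M_i$, we get an injective sequence, contradicting Fodor's lemma.
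\end{proof}

\begin{thm}\label{thm:reduction}
Let $\vec c$ be a ladder system on $E\sub S^\lambda_\omega$ with $\omega_1$-uniformization. Suppose that for every $\theta\ge\lambda$, every stationary subset of $[\theta]^\omega$ which consists of $\vec c$-closed sets is semistationary in some set of size $\omega_1$. Then $\SSR$ holds.
\end{thm}

\begin{proof}
Let $T\sub[\theta]^\omega$ be semistationary in $\theta$, let $\theta'=\max(\theta,\lambda)$, and set
\[T'=\{y\in[\theta']^\omega\st y\text{ is $\vec c$-closed and }\exists x\in T\quad x\sqsubseteq y\}.\]
Given $F:(\theta')^{<\omega}\to\theta'$, there are a countable $M\prec H_\chi$ containing $F,\lambda,\vec c$ and an $x\in T$ with $x\sqsubseteq M\cap\theta$. If $M^*$ is as in Lemma \ref{lem:closure}, then $M^*\cap\theta'$ is a member of $T'$ which is closed under $F$. Thus $T'$ is stationary, and so it is semistationary in some $W$ of size $\omega_1$. If $x\in T$ and $x\sqsubseteq y\sqsubseteq z\in[W]^\omega$, then $x\sqsubseteq z\cap\theta$. Hence $T$ is semistationary in $W\cap\theta$.
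\end{proof}

\section{Separation results}\label{sec:separations}

Each of the two constructions in this section adds a ladder system together with uniformizing functions for all of its colorings, and then verifies the hypothesis of Theorem \ref{thm:reduction}. We will use without comment that if a forcing adds no countable sequences, then any countably many members of a generic filter have a lower bound in that filter.

\subsection{Separating $\SSR$ from $\FRP(\omega_2)$}

\begin{thm}\label{thm:omega2}
Let $\kappa$ be strongly compact, and let $\lambda\ge\kappa$ be regular. Then there is a $\kappa$-c.c.\ forcing with a $\sigma$-closed dense subset which forces $\kappa=\omega_2$, $\CH$, $\SSR$, and the failure of $\FRP(\lambda')$ for every regular $\lambda'$ with $\omega_2\le\lambda'\le\lambda$.
\end{thm}

\noindent\emph{Note:} By Corollary \ref{cor:positive}, any such model must satisfy $2^{\omega_1}>\omega_2$.

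\medskip

Let $E$ be the set of $\alpha\in S^\lambda_\omega$ which are limits of multiples of $\omega_1$. For $\alpha\in E$, fix a cofinal $b_\alpha\sub\alpha$ of order type $\omega$ consisting of multiples of $\omega_1$, and for $i<\omega_1$, let $c_{\alpha,i}=\{\zeta+i\st\zeta\in b_\alpha\}$. The forcing will select one of these $\omega_1$ many ladders at each $\alpha$. Let $\nu=2^\lambda$.

\begin{defn}
A \emph{base} is a triple $\langle w,x,\iota\rangle$ such that $w\in\Col(\omega_1,{<}\kappa)$, $x\in[\lambda]^\omega$, $\iota:E\cap x\to\omega_1$, and $c_{\alpha,\iota(\alpha)}\sub x$ for all $\alpha\in E\cap x$. A base $\langle w',x',\iota'\rangle$ \emph{extends} it if $w\sub w'$, $x\sub x'$, $\iota\sub\iota'$ and
\[\tag{$*$}c_{\alpha,\iota'(\alpha)}\cap x\text{ is finite, for all }\alpha\in E\cap(x'\setminus x).\]

By recursion on $\xi\le\nu$, we define a forcing $\R_\xi$, and if $\xi<\nu$, we choose an $\R_\xi$-name $\dot f_\xi$ for a function from $\lambda\times\omega$ to $\omega_1$. A condition $p\in\R_\xi$ consists of a base $\langle w^p,x^p,\iota^p\rangle$, a countable set $a^p\sub\xi$, and partial functions $u^p_\eta$ from $x^p$ to $\omega_1$, for $\eta\in a^p$. We write $c^p_\alpha=c_{\alpha,\iota^p(\alpha)}$, and $p\rest\eta$ results from $p$ by keeping the base and the coordinates below $\eta$. For every $\eta\in a^p$, we require that $p\rest\eta\in\R_\eta$, and that
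\[p\rest\eta\Vdash\text{``$u^p_\eta$ uniformizes $\dot f_\eta$ along $c^p_\alpha$''}\]
whenever $\alpha\in E\cap x^p$ and $c^p_\alpha\cap\dom(u^p_\eta)$ is infinite.

We let $q\le p$ if the base of $q$ extends that of $p$, $a^p\sub a^q$, and $u^p_\eta\sub u^q_\eta$ for all $\eta\in a^p$. A condition $p$ is \emph{flat} if $\dom(u^p_\eta)=x^p$ for all $\eta\in a^p$. Finally, $\R=\R_\nu$.
\end{defn}

The names $\dot f_\eta$ will be specified later; the next three lemmas do not depend on their choice or on the length of the iteration. We set $u^p_\eta=\emptyset$ if $\eta\notin a^p$. Unions of conditions are formed componentwise.

\begin{lem}\label{lem:Runion}
Let $A\sub\R_\xi$ be countable and nonempty, and let $r=\bigcup A$. Suppose that
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item the union of the bases of the members of $A$ is a base extending each of them,
\item each $u^r_\eta$ is a function,
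\item\label{item:inf} if $c^r_\alpha\cap\dom(u^r_\eta)$ is infinite, then so is $c^r_\alpha\cap\dom(u^p_\eta)$, for some $p\in A$.
\end{enumerate}
Then $r$ is a condition below every member of $A$.
\end{lem}

\begin{proof}
By induction on $\xi$, we may assume that $r\rest\eta$ is a condition below $p\rest\eta$, for all $\eta<\xi$ and $p\in A$. Suppose that $c^r_\alpha\cap\dom(u^r_\eta)$ is infinite, and let $p$ be as in \ref{item:inf}. By $(*)$, $\alpha\in x^p$. So $p\rest\eta$, and hence $r\rest\eta$, forces that $u^p_\eta$ uniformizes $\dot f_\eta$ along $c^r_\alpha$. The same is then forced of $u^r_\eta$.
\end{proof}

Clause \ref{item:inf} is automatic if $A$ is finite. In particular, if $p\in\R_\xi$ and $r\in\R_\eta$ extends $p\rest\eta$, then $r\cup p$ extends both. So $\R_\eta$ is a complete suborder of $\R_\xi$.

\begin{lem}\label{lem:Rdense}
Let $\xi\le\nu$.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
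\item\label{item:onestep} For $p\in\R_\xi$, $z\in[\lambda]^\omega$ and $\eta<\xi$, there is a $q\le p$ with $z\sub\dom(u^q_\eta)$.
\item\label{item:flat} The flat conditions are dense in $\R_\xi$, and the union of a descending $\omega$-sequence of flat conditions is a flat lower bound for it.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $\xi$. For \ref{item:onestep}, we may first arrange that $z\sub x^p$. Namely, let $i<\omega_1$ be a successor ordinal which is not the remainder modulo $\omega_1$ of any member of $x^p$. Set $\iota(\alpha)=i$ for $\alpha\in E\cap(z\setminus x^p)$, and add $z$ and these ladders $c_{\alpha,i}$ to $x^p$. The new ladders are disjoint from $x^p$ and from $E$, so this extends the base of $p$.

By \ref{item:flat} for $\eta$, some $r\le p\rest\eta$ in $\R_\eta$ decides $\dot f_\eta\rest(x^p\times\omega)$. For those $\alpha\in E\cap x^p$ such that $c^p_\alpha\cap\dom(u^p_\eta)$ is finite, choose pairwise disjoint cofinite sets $d_\alpha\sub c^p_\alpha\setminus\dom(u^p_\eta)$. Extend $u^p_\eta$ to $u:x^p\to\omega_1$ so that $u(c^p_\alpha(n))$ is the decided value of $\dot f_\eta(\alpha,n)$ whenever $c^p_\alpha(n)\in d_\alpha$. By $(*)$, the ladders of $r$ which are not in $p$ meet $\dom(u)$ finitely. So adding $u$ to $r$ at coordinate $\eta$ gives a condition below $p\rest(\eta+1)$. Its union with $p$ is as desired.

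For \ref{item:flat}, suppose that $\seq{p_n}{n<\omega}$ is descending, and that for all $n$ and $\eta\in a^{p_n}$, there is an $m$ with $x^{p_n}\sub\dom(u^{p_m}_\eta)$. Then Lemma \ref{lem:Runion} applies, and $\bigcup_np_n$ is a flat lower bound. Every descending sequence of flat conditions is of this kind. And by \ref{item:onestep} and bookkeeping, there is such a sequence below any given condition.
\end{proof}

Now let $\theta\ge\lambda$, and let $j:\V\to\V^*$ be the ultrapower embedding by a fine, $\kappa$-complete ultrafilter on $\mathcal{P}_\kappa(\theta)$. Thus $j$ has critical point $\kappa$, the model $\V^*$ is closed under countable sequences, and there is a $Y\in\V^*$ with $j[\theta]\sub Y\sub j(\theta)$ whose size in $\V^*$ is less than $j(\kappa)$. Note that $j(x)=j[x]$ for countable $x$. By the closure of $\V^*$, Lemmas \ref{lem:Runion} and \ref{lem:Rdense} apply to $j(\R)$ also for countable sets of conditions from $\V$.

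For a flat $q\in j(\R)$, define its pullback $\pi(q)$ as follows. Its first component is the restriction of $w^q$ to $\Col(\omega_1,{<}\kappa)$, and
\[x^{\pi(q)}=j^{-1}[x^q],\quad a^{\pi(q)}=j^{-1}[a^q],\quad\iota^{\pi(q)}(\alpha)=\iota^q(j(\alpha)),\quad u^{\pi(q)}_\eta(\zeta)=u^q_{j(\eta)}(j(\zeta)).\]
For $\alpha\in E\cap x^{\pi(q)}$, we have $c^q_{j(\alpha)}=j[c^{\pi(q)}_\alpha]$. In particular, $\pi(q)$ has a legitimate base.

\begin{lem}\label{lem:pullback}
Let $\xi\le\nu$, and let $q\in j(\R_\xi)$ be flat. Then
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item\label{item:iscond} $\pi(q)$ is a flat condition in $\R_\xi$,
\item\label{item:reduct} if $p\le\pi(q)$ in $\R_\xi$, then $j(p)\cup q$ is a common extension of $j(p)$ and $q$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $\xi$. For \ref{item:iscond}, let $\eta\in a^{\pi(q)}$ and $\alpha\in E\cap x^{\pi(q)}$. Inductively, $\pi(q)\rest\eta=\pi(q\rest j(\eta))$ is a condition. Suppose that some $p\le\pi(q)\rest\eta$ in $\R_\eta$ forces that $u^{\pi(q)}_\eta$ does not uniformize $\dot f_\eta$ along $c^{\pi(q)}_\alpha$. Then in $\V^*$, $j(p)$ forces that $u^q_{j(\eta)}$ does not uniformize $j(\dot f_\eta)$ along $c^q_{j(\alpha)}$. But $q\rest j(\eta)$ forces that it does, and this contradicts \ref{item:reduct} for $\eta$.

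For \ref{item:reduct}, note that $j[x^p]\cap x^q=j[\lambda]\cap x^q=j[x^{\pi(q)}]$. Hence corresponding functions of $j(p)$ and $q$ agree on their common domain. By Lemma \ref{lem:Runion}, it remains to check $(*)$ over each of the two bases. If $\alpha\in E\cap x^p$ and $j(\alpha)\notin x^q$, then
\[j(c^p_\alpha)\cap x^q=j[c^p_\alpha\cap x^{\pi(q)}]\]
is finite, because $p\le\pi(q)$. If $\beta\in j(E)\cap x^q$ and $\beta\notin j[x^p]$, then $\beta\notin j[\lambda]$. Since $j[\lambda]$ is closed under suprema of $\omega$-sequences, it follows that $c^q_\beta\cap j[\lambda]$ is finite.
\end{proof}

It is also immediate from the definitions that if $q$ is flat and $q\le j(p)$, then $\pi(q)\le p$.

\begin{proof}[Proof of Theorem \ref{thm:omega2}]
By Lemma \ref{lem:pullback}, $j\rest\R_\xi$ is a complete embedding of $\R_\xi$ into $j(\R_\xi)$. So if $A\sub\R_\xi$ is a maximal antichain, then $j[A]=j(A)$, which means that $|A|<\kappa$. Thus each $\R_\xi$ is $\kappa$-c.c., and it has size at most $\nu$. Since $\nu^\lambda=\nu$ and $\cf(\nu)>\lambda$, the usual bookkeeping lets us choose the $\dot f_\eta$ so that every function from $\lambda\times\omega$ to $\omega_1$ in $\V^\R$ is the interpretation of one of them.

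The forcing $\R$ adds no countable sequences, and it adds a generic for $\Col(\omega_1,{<}\kappa)$. So it forces $\CH$ and $\kappa=\omega_2$. By Lemma \ref{lem:Rdense}, the generic ladder system $\vec c$ is defined on all of $E$ and has $\omega_1$-uniformization. For regular $\lambda'\in[\kappa,\lambda]$, the set $E\cap\lambda'$ remains stationary, as $\R$ is proper. So $\FRP(\lambda')$ fails, by Observation \ref{obs:notFRP}.

To verify the hypothesis of Theorem \ref{thm:reduction}, let $\theta\ge\lambda$, and let $p_0$ force that $\dot T\sub[\theta]^\omega$ is a stationary set of $\vec c$-closed sets. Let $j$ and $Y$ be as above, for this $\theta$.

\begin{enumerate}
\item[(1)] If $H\sub j(\R)$ is generic over $\V$, $j(p_0)\in H$ and $G=j^{-1}[H]$, then $\dot T^G$ is stationary in $\V[H]$.
\end{enumerate}

\begin{proof}[Proof of (1)]
Let $q_0\le j(p_0)$ be flat, and let $\dot F$ be a $j(\R)$-name for a function from $\theta^{<\omega}$ to $\theta$. We find an extension of $q_0$ forcing that some member of $\dot T^G$ is closed under $\dot F$.

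Let $G'\sub\R$ be generic with $\pi(q_0)\in G'$, so that $p_0\in G'$. In $\V[G']$, choose a countable $M\prec\langle H_\chi^\V,\in,G'\rangle$ containing $q_0$, $\dot F$, $j(\R)$, $\pi$ and $j\rest\lambda$, such that $y=M\cap\theta\in\dot T^{G'}$.

If $q$ is flat and $D\sub j(\R)$ is dense and open, then the set of $\pi(q')$, for flat $q'\le q$ in $D$, is dense below $\pi(q)$. Indeed, given $p\le\pi(q)$, we can take $q'$ below $j(p)\cup q$. So, by genericity and elementarity, there is a descending sequence $\seq{q_n}{n<\omega}$ of flat conditions in $M$ which meets every dense open subset of $j(\R)$ in $M$, with $\pi(q_n)\in G'$ for all $n$. This sequence and $y$ are in $\V$. The flat condition $q=\bigcup_nq_n$ forces that $y$ is closed under $\dot F$. Moreover, $\pi(q)=\bigcup_n\pi(q_n)$ and $x^{\pi(q)}=y\cap\lambda$.

Let $p\in G'$ be below all $\pi(q_n)$ and force that $y\in\dot T$. If $\alpha\in E\cap x^p$ and $\alpha\notin y$, then $c^p_\alpha\cap y$ is finite, because $y$ is $\vec c$-closed in $\V[G']$. This is exactly the requirement $(*)$ needed to conclude that $p\le\pi(q)$. By Lemma \ref{lem:pullback}, $j(p)\cup q$ is a condition, and it is as desired.
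\end{proof}

Any generic $G\sub\R$ containing $p_0$ is of the form $j^{-1}[H]$ for some $H$ as in (1), in a further forcing extension. Then $j$ lifts to $j:\V[G]\to\V^*[H]$. Let $T=\dot T^G$. By (1), the set of $z\in[Y]^\omega$ such that $z\cap j[\theta]=j[y]$ for some $y\in T$ is stationary in $\V[H]$. Each such $z$ belongs to $\V^*$, and $j[y]=j(y)$ is a member of $j(T)$ with $j(y)\sqsubseteq z$. So in $\V^*[H]$, the set $j(T)$ is semistationary in $Y$, which has size $\omega_1$ there. By elementarity, $T$ is semistationary in some set of size $\omega_1$ in $\V[G]$. Hence $\SSR$ holds in $\V^\R$, by Theorem \ref{thm:reduction}.
\end{proof}

\subsection{When $\GCH$ holds: separating $\SSR$ from $\FRP(\aleph_{\omega+1})$}

We now turn to the cardinals at which Corollary \ref{cor:positive} leaves room for a counterexample under $\GCH$.

\begin{thm}\label{thm:gch}
Assume $\MAplus$. Suppose that $\lambda$ is inaccessible, or that $\lambda=\mu^+=2^\mu$ for an uncountable strong limit cardinal $\mu$ of countable cofinality. Then there is a $\lambda^+$-c.c.\ forcing $\P$ of size $2^\lambda$ which adds no sequences of length less than $\lambda$ and forces the following:
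\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item $\SSR$ holds,
\item some stationary $E\sub S^\lambda_\omega$ carries a ladder system with $\omega_1$-uniformization, and hence $\FRP(\lambda)$ fails.
\end{enumerate}
\end{thm}

\noindent\emph{Note:} It follows that $\P$ preserves cofinalities, and that it preserves $\GCH$.

\medskip

Fix such a $\lambda$, so that $\lambda^{<\lambda}=\lambda$, and let $\nu=2^\lambda$. This time, everything is added by initial segments. As in \cite{GR}, the stationary set $E$ will itself be generic.

\begin{defn}
In this subsection and the next, a \emph{base} is a triple $\langle\gamma,e,\vec c\,\rangle$, where $\gamma<\lambda$, $e\sub S^\lambda_\omega\cap(\gamma+1)$ and $\vec c$ is a free ladder system on $e$. We call $\gamma$ its \emph{height}. A base $\langle\gamma',e',\vec c\,'\rangle$ \emph{extends} it if $\gamma\le\gamma'$, $e'\cap(\gamma+1)=e$ and $\vec c\,'\rest e=\vec c$.

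By recursion on $\xi\le\nu$, we define $\P_\xi$, and if $\xi<\nu$, we choose a $\P_\xi$-name $\dot f_\xi$ for a function from $\lambda\times\omega$ to $\omega_1$. A condition $p\in\P_\xi$ consists of a base $\langle\gamma^p,e^p,\vec c\,^p\rangle$, a set $a^p\sub\xi$ of size less than $\lambda$, and for each $\eta\in a^p$, a function $u^p_\eta$ into $\omega_1$ whose domain is an ordinal $\le\gamma^p$. For every $\eta\in a^p$, we require that $p\rest\eta\in\P_\eta$, and that
\[p\rest\eta\Vdash\text{``$u^p_\eta$ uniformizes $\dot f_\eta$ along $c^p_\alpha$''}\]
for all $\alpha\in e^p$ with $\alpha\le\dom(u^p_\eta)$.

We let $q\le p$ if the base of $q$ extends that of $p$, $a^p\sub a^q$, and for all $\eta\in a^p$, we have $u^p_\eta\sub u^q_\eta$ and
\[\tag{$**$}u^q_\eta=u^p_\eta\quad\text{or}\quad\dom(u^q_\eta)\ge\gamma^p.\]
Finally, $\P=\P_\nu$.
\end{defn}

This relation is transitive. Any condition can be extended by merely raising its height. If $p\in\P_\xi$ and $r\in\P_\eta$ extends $p\rest\eta$, let $r\cat p$ consist of $r$ together with the coordinates $\ge\eta$ of $p$. By induction on $\xi$, this is a condition below $r$ and $p$. So $\P_\eta$ is a complete suborder of $\P_\xi$. As before, $u^p_\eta=\emptyset$ for $\eta\notin a^p$, and unions are formed componentwise. The purpose of $(**)$ is to make the existence of lower bounds depend on the bases only.

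\begin{lem}\label{lem:Punion}
Let $D\sub\P_\xi$ be directed, nonempty and of size less than $\lambda$. If the ladder system of $r=\bigcup D$ is free, then $r$ is a condition below every member of $D$.
\end{lem}

\begin{proof}
We use induction on $\xi$. Fix $\eta\in a^r$ and a $p\in D$ with $\eta\in a^p$. If $u^r_\eta\neq u^p_\eta$, then some $q\le p$ in $D$ has $u^q_\eta\neq u^p_\eta$, and so $\dom(u^q_\eta)\ge\gamma^p$. In particular, $(**)$ holds for $r$ and $p$.

Now let $\alpha\in e^r$ with $\alpha\le\dom(u^r_\eta)$, and choose $p$ so that also $\alpha\in e^p$. If $u^r_\eta=u^p_\eta$, let $q=p$, and otherwise let $q$ be as above. In both cases, $\alpha\in e^q$ and $\alpha\le\dom(u^q_\eta)$. Since $r\rest\eta\le q\rest\eta$, the requirement on $u^r_\eta$ at $\alpha$ is met.
\end{proof}

Call a descending sequence of conditions \emph{tame} if its heights are strictly increasing and its base at each limit index is the union of the earlier bases. The heights at limit indices then carry no ladders. So by Lemmas \ref{lem:free}\ref{item:limit} and \ref{lem:Punion}, the union of a tame sequence of limit length less than $\lambda$ is a lower bound for it. Since tame sequences can be built to meet fewer than $\lambda$ given dense open sets, $\P_\xi$ adds no sequences of length less than $\lambda$.

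\begin{lem}\label{lem:fill}
Let $p\in\P_\xi$, $\eta<\xi$ and $v<\omega_1$, and suppose that $\dom(u^p_\eta)\le\zeta\le\gamma^p$. Then there is a $q\le p$ of greater height with $u^q_\eta(\zeta)=v$, which has the same coordinates as $p$ above $\eta$.
\end{lem}

\begin{proof}
Let $r\le p\rest\eta$ in $\P_\eta$ have greater height and decide $\dot f_\eta\rest(e^p\times\omega)$. By freeness, the ladders $c^p_\alpha$ with $\alpha>\dom(u^p_\eta)$ have pairwise disjoint cofinite subsets $d_\alpha$ which avoid $\dom(u^p_\eta)\cup\{\zeta\}$. Extend $u^p_\eta$ to $u:\gamma^p+1\to\omega_1$ so that $u(\zeta)=v$ and $u$ takes the decided values along each $d_\alpha$. Any $\alpha\in e^r$ with $\alpha\le\gamma^p+1$ is in $e^p$. So adding $u$ to $r$ at coordinate $\eta$ gives a condition $r'\le p\rest(\eta+1)$. Let $q=r'\cat p$.
\end{proof}

Among any $\lambda^+$ conditions, two have the same base and the same functions at their common coordinates, by the $\Delta$-system lemma. By induction on $\xi$, their union is a common extension. So each $\P_\xi$ is $\lambda^+$-c.c., and it has size at most $\nu$. As before, we choose the $\dot f_\eta$ so that every function from $\lambda\times\omega$ to $\omega_1$ in $\V^\P$ is the interpretation of one of them.

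Let $E$ and $\vec c$ be the unions of the $e^p$ and the $\vec c\,^p$, for $p$ in the generic filter. By Lemma \ref{lem:fill}, the generic functions $u_\eta$ are total, so $\vec c$ has $\omega_1$-uniformization. To see that $E$ is stationary, we adapt Shelah's method of trees of conditions; see \cite{Sh186} and \cite{ES}.

\begin{lem}\label{lem:stationary}
$\P$ forces that $E$ is stationary in $\lambda$.
\end{lem}

\begin{proof}
Let $p$ force that $\dot C$ is club in $\lambda$. We will construct sets $a_0\sub a_1\sub\cdots\sub\nu$ with $2^{|a_n|+\omega_1}<\lambda$. Let $\Sigma_n$ be the set of functions
\[s:\{\langle\eta,k\rangle\st k<n,\ \eta\in a_k\}\to\omega_1,\]
so that $|\Sigma_n|<\lambda$. Write $s\rest\eta$ for the restriction of $s$ to the pairs with first coordinate below $\eta$. A family of conditions $\seq{q_s}{s\in\Sigma_n}$ is \emph{coherent} if for all $\eta\le\nu$, $s\rest\eta=t\rest\eta$ implies $q_s\rest\eta=q_t\rest\eta$. Taking $\eta=0$, we see that the members of such a family have a common base.

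\begin{enumerate}
\item[(1)] There are such sets $a_n$ and coherent families $\seq{p^n_s}{s\in\Sigma_n}$, with strictly increasing heights $\zeta_n$, such that $p^0_\emptyset=p$, the set $\bigcup_na_n$ contains every $a^{p^n_s}$, and for all $n$ and $s\in\Sigma_{n+1}$:
\begin{enumerate}[label=(\alph*)]
\item $p^{n+1}_s\le p^n_{s^-}$, where $s^-\in\Sigma_n$ is the restriction of $s$,
\item $u^{p^{n+1}_s}_\eta(\zeta_n)=s(\eta,n)$ for all $\eta\in a_n$,
\item $p^{n+1}_s$ forces that $\dot C\cap(\zeta_n,\zeta_{n+1})\neq\emptyset$.
\end{enumerate}
\end{enumerate}

\begin{proof}[Proof of (1)]
Suppose that the $n$-th family is given, and let $A_n$ be the union of the sets $a^{p^n_s}$, for $s\in\Sigma_n$. Then $|A_n|<\lambda$. If $\lambda$ is inaccessible, let $a_n=\bigcup_{m\le n}A_m$. If $\lambda=\mu^+$, write $A_n$ as an increasing union of sets $A_{n,k}$, $k<\omega$, each of size less than $\mu$, and let $a_n=\bigcup_{m\le n}A_{m,n}$. In both cases, $\bigcup_na_n$ will contain every $A_n$.

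Say that a condition $q$ \emph{respects} $t\in\Sigma_{n+1}$ if $u^q_\eta(\zeta_n)=t(\eta,n)$ for all $\eta\in a_n$ such that $\zeta_n\in\dom(u^q_\eta)$. Enumerate $\Sigma_{n+1}$ as $\seq{s_i}{i<\rho}$, where $\rho<\lambda$. We define coherent families $\seq{q^i_t}{t\in\Sigma_{n+1}}$, for $i\le\rho$, such that $q^i_t$ respects $t$ and each sequence $\seq{q^i_t}{i\le\rho}$ is tame. Let $q^0_t=p^n_{t^-}$, which respects $t$ vacuously. At limit stages, take unions; this preserves coherence and respect.

Given the $i$-th family, let $s=s_i$. We first find an $r\le q^i_s$ with $u^r_\eta(\zeta_n)=s(\eta,n)$ for all $\eta\in a_n$. To do so, go through $a_n$ in increasing order, building a tame sequence, and apply Lemma \ref{lem:fill} at $\eta$ if $\zeta_n$ is not yet in the domain of $u_\eta$. Each condition in this sequence respects $s$, because the step at $\eta$ changes no coordinate above $\eta$, and the values at $\zeta_n$ of the coordinates in $a_n\cap\eta$ are already fixed. Extending $r$, we may assume that $\gamma^r>\gamma^{q^i_s}$ and that $r$ forces $\dot C\cap(\zeta_n,\gamma^r)\neq\emptyset$.

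For $t\in\Sigma_{n+1}$, let $\eta_t\le\nu$ be largest such that $t\rest\eta_t=s\rest\eta_t$. Then $r\rest\eta_t\le q^i_s\rest\eta_t=q^i_t\rest\eta_t$, so we may set
\[q^{i+1}_t=(r\rest\eta_t)\cat q^i_t.\]
This condition respects $t$, and $q^{i+1}_s=r$. To check coherence, let $t\rest\eta=t'\rest\eta$. If $\eta\le\eta_t$, then $\eta\le\eta_{t'}$, and both $q^{i+1}_t\rest\eta$ and $q^{i+1}_{t'}\rest\eta$ equal $r\rest\eta$. Otherwise $\eta_t=\eta_{t'}<\eta$, and both equal $(r\rest\eta_t)\cat(q^i_t\rest\eta)$. In the end, let $p^{n+1}_t=q^\rho_t$.
\end{proof}

Let $\alpha=\sup_n\zeta_n$. Let $b$ be the base of height $\alpha$ obtained from the union of the bases in (1) by adding the ladder $c_\alpha=\{\zeta_n\st n<\omega\}$. Its ladder system is free by Lemma \ref{lem:free}. Let $\seq{\eta_i}{i<\tau}$ enumerate $\bigcup_na_n$ in increasing order, so that $\tau<\lambda$, and let $\eta_\tau=\nu$.

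If $s$ is a function from $\{\langle\eta,k\rangle\st k<\omega,\ \eta\in a_k\}$ to $\omega_1$, write $p^n_s$ for the member of the $n$-th family indexed by the restriction of $s$. By coherence, $p^n_s\rest\eta$ depends only on $s\rest\eta$. By recursion on $i\le\tau$, we define $s\rest\eta_i$ and a tame sequence of conditions $q_i\in\P_{\eta_i}$ such that
\[q_i\le p^n_s\rest\eta_i\quad\text{for all }n<\omega.\]
Let $q_0$ consist of the base $b$ alone, and take unions at limit stages. The displayed requirement holds in these cases because all coordinates of the $p^n_s$ are among the $\eta_i$.

Given $q_i$, let $r\le q_i$ in $\P_{\eta_i}$ have greater height and decide $\dot f_{\eta_i}(\alpha,k)$ for all $k<\omega$. For those $k$ with $\eta_i\in a_k$, let $s(\eta_i,k)$ be the decided value. This determines $s\rest\eta_{i+1}$, and hence the function
\[u=\bigcup_{n<\omega}u^{p^n_s}_{\eta_i}.\]
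By (b), $\dom(u)=\alpha$, and $r$ forces that $u$ uniformizes $\dot f_{\eta_i}$ along $c_\alpha$. If $\beta\in e^r\cap\alpha$, then for large $n$, the condition $p^n_s\rest\eta_i$, and hence $r$, forces that $u$ uniformizes $\dot f_{\eta_i}$ along $c^r_\beta$. So adding $u$ to $r$ at coordinate $\eta_i$ gives a condition $q_{i+1}$. It is below every $p^n_s\rest\eta_{i+1}$, where $(**)$ holds at $\eta_i$ because $\alpha\ge\zeta_n$.

Finally, $q_\tau$ is below all $p^n_s$. So it extends $p$, and by (c), it forces that $\alpha\in E\cap\dot C$.
\end{proof}

It remains to reflect stationary sets of $\vec c$-closed sets. We will apply the forcing axiom in $\V$ to an auxiliary forcing, and then find a lower bound in $\P$ for the resulting filter. This type of argument goes back to Beaudoin \cite{Beaudoin} and Larson \cite{Larson}; see Fuchs \& Sakai \cite[Theorem 4.1]{FS} for a general form. Here, the auxiliary forcing cannot simply shoot a club through the complement of $E$, since the stationary set to be reflected may consist of sets whose supremum lies in $E$. Instead, it makes the ladders along a club free.

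\begin{lem}\label{lem:reflect}
Assume $\MAplus$, and let $\theta\ge\lambda$. In $\V^\P$, if $T\sub[\theta]^\omega$ is a stationary set of $\vec c$-closed sets, then $T\cap[W]^\omega$ is stationary for some $W$ of size $\omega_1$ with $\omega_1\sub W\sub\theta$.
\end{lem}

\begin{proof}
Let $\bar p$ force that $\dot T$ is such a set. Let $\Q$ consist of the pairs $\langle p,\vec y\,\rangle$, where $p\le\bar p$ and $\vec y=\seq{y_i}{i\le\rho}$ is an increasing continuous sequence in $[\theta]^\omega$ with $\rho<\omega_1$, such that
\begin{enumerate}[label=(\alph*)]
\item the ordinals $\alpha_i=\sup(y_i\cap\lambda)$ are strictly increasing, and $\alpha_\rho=\gamma^p$,
\item if $\alpha_i\in e^p$, then $c^p_{\alpha_i}\cap y_i$ is finite, and if also $i<\rho$, then $c^p_{\alpha_i}\sub y_{i+1}$.
\end{enumerate}
We order $\Q$ by extension in $\P$ and end-extension of $\vec y$. In the following, we read $c^p_\alpha$ as $\emptyset$ if $\alpha\notin e^p$.

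\begin{enumerate}
\item[(1)] If $\langle p,\vec y\,\rangle\in\Q$, $r\le p$ and $z\in[\theta]^\omega$, then $\langle p,\vec y\,\rangle$ has an extension $\langle r',\vec y\,'\rangle$ such that $r'\le r$, $\vec y\,'$ is longer than $\vec y$, and the last entry of $\vec y\,'$ contains $z$.
\end{enumerate}

Indeed, pick a successor ordinal $\beta<\lambda$ above $\gamma^r$ and $\sup(z\cap\lambda)$, raise the height of $r$ to $\beta$, and append the set $y_\rho\cup z\cup c^p_{\alpha_\rho}\cup\{\beta\}$. Similarly, $\Q$ is nonempty.

\begin{enumerate}
\item[(2)] $\Q$ is $\sigma$-closed.
\end{enumerate}

To see this, let $\langle p_n,\vec y_n\rangle$, $n<\omega$, be descending. If the $\vec y_n$ are eventually constant, then so are the bases of the $p_n$, and Lemma \ref{lem:Punion} gives a lower bound. Otherwise, $\gamma=\sup_n\gamma^{p_n}$ is not attained. Then $p=\bigcup_np_n$ is a condition by Lemmas \ref{lem:free}\ref{item:limit} and \ref{lem:Punion}, and $\gamma\notin e^p$. So we get a lower bound by appending to $\bigcup_n\vec y_n$ the union of its entries.

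By (1) and (2), $\Q$ adds a sequence $\seq{y_i}{i<\omega_1}$ with union $\theta$. Let $\dot A$ name the set of $i<\omega_1$ such that $p\Vdash_\P y_i\in\dot T$ for some $\langle p,\vec y\,\rangle$ in the generic filter.

\begin{enumerate}
\item[(3)] $\Q$ forces that $\dot A$ is stationary.
\end{enumerate}

\begin{proof}[Proof of (3)]
Let $\langle p_0,\vec y_0\rangle$ force that $\dot C$ is club in $\omega_1$. Let $G\sub\P$ be generic with $p_0\in G$. In $\V[G]$, choose a countable $M\prec\langle H_\chi^\V,\in,G\rangle$ containing $\Q$, $\dot C$ and $\langle p_0,\vec y_0\rangle$, such that $y=M\cap\theta\in\dot T^G$. Let $\delta=M\cap\omega_1$ and $\alpha=\sup(M\cap\lambda)$, and note that $\alpha\notin y$.

By (1), if $D\sub\Q$ is dense and $\langle p,\vec y\,\rangle\in\Q$, then the first coordinates of the extensions of $\langle p,\vec y\,\rangle$ in $D$ are dense below $p$. So, by genericity and elementarity, there is a descending sequence of conditions $\langle p_n,\vec y_n\rangle\in M$ which meets every dense subset of $\Q$ in $M$, with $p_n\in G$ for all $n$. This sequence is in $\V$. The sequence $\bigcup_n\vec y_n$ has length $\delta$, the union of its entries is $y$, and $\sup_n\gamma^{p_n}=\alpha$.

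Let $r\in G$ be below all $p_n$ and force that $y\in\dot T$. Since $y$ is $\vec c$-closed and $\alpha\notin y$, the set $c^r_\alpha\cap y$ is finite. Raise the height of $r$ to a successor ordinal $\beta>\gamma^r$, and append to $\bigcup_n\vec y_n$ first $y$ and then $y\cup c^r_\alpha\cup\{\beta\}$. The result is a condition in $\Q$ below all $\langle p_n,\vec y_n\rangle$, and it forces that $\delta\in\dot A\cap\dot C$.
\end{proof}

By $\MAplus$, there is a filter $F\sub\Q$ which determines a sequence $\seq{y_i}{i<\omega_1}$ with $\omega_1\sub W=\bigcup_iy_i$, such that the set $A$ of all $i$ forced into $\dot A$ by a member of $F$ is stationary. If $\langle p,\vec y\,\rangle$ forces $i\in\dot A$ and $i\in\dom(\vec y\,)$, then $p\Vdash_\P y_i\in\dot T$, by (1). So we can choose a directed $F_0\sub F$ of size $\omega_1$ which determines all the $y_i$ and contains such a condition for each $i\in A$.

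Let $p^*$ be the union of the first coordinates of the members of $F_0$. Its height is $\gamma=\sup_i\alpha_i$, and $\{\alpha_i\st i<\omega_1\}$ is club in $\gamma$. By (b), if $\alpha_i\in e^{p^*}$, then all but finitely many points of $c^{p^*}_{\alpha_i}$ lie in $y_{i+1}\setminus y_i$. So the ladders indexed in this club form a free system. By Lemmas \ref{lem:free}\ref{item:limit} and \ref{lem:Punion}, $p^*$ is a condition below $\bar p$, and it forces that $y_i\in\dot T$ for all $i\in A$. As $\P$ adds no subsets of $\omega_1$, the set $A$ remains stationary. Hence $p^*$ forces that $\dot T\cap[W]^\omega$ is stationary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gch}]
We have seen that $\P$ has the stated size, chain condition and distributivity, and that $\vec c$ has $\omega_1$-uniformization. By Lemma \ref{lem:stationary} and Observation \ref{obs:notFRP}, $\FRP(\lambda)$ fails in $\V^\P$. By Lemma \ref{lem:reflect} and Theorem \ref{thm:reduction}, $\SSR$ holds there.
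\end{proof}

Together with Corollary \ref{cor:positive}, this settles the situation under $\GCH$.

\begin{cor}\label{cor:dichotomy}
Assume $\GCH+\MAplus$, and let $\lambda\ge\omega_2$ be regular. Then the following are equivalent:
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item $\GCH+\SSR+\neg\FRP(\lambda)$ holds in a cofinality preserving forcing extension.
\item $\lambda$ is not the successor of a cardinal of uncountable cofinality.
\end{enumerate}
\end{cor}

We also obtain the answer to \cite[Question 4]{Rinot}. The uniformization property considered there is the one for colorings with two colors, which follows from $\omega_1$-uniformization.

\begin{cor}\label{cor:rinot}
Relative to a supercompact cardinal, it is consistent with $\GCH$ that every stationary subset of $S^{\aleph_{\omega+1}}_\omega$ reflects stationarily often, while one of these sets carries a ladder system with $\omega_1$-uniformization.
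\end{cor}

\begin{proof}
Using Fact \ref{fact:MA}, apply Theorem \ref{thm:gch} with $\lambda=\aleph_{\omega+1}$ over a model of $\GCH$. In the extension, if $S\sub S^\lambda_\omega$ is stationary and $C\sub\lambda$ is club, then $S\cap C$ reflects at some $\gamma$, by Fact \ref{fact:SSR}\ref{item:refl}. This $\gamma$ belongs to $C$.
\end{proof}

\subsection{Separating $\PFA+\SSR$ from $\FRP$}

Martin's Maximum implies $\PFA$, $\SSR$ and $\FRP$. Our last result is that even the conjunction of the first two does not yield the third. For this, the argument of Beaudoin \cite{Beaudoin} applies with little change.

\begin{lem}\label{lem:PFA}
The forcing $\P$ of Theorem \ref{thm:gch} preserves $\PFA$.
\end{lem}

\begin{proof}
Assume $\PFA$, and let $\bar p$ force that $\dot\Q$ is proper and that $\seq{\dot D_i}{i<\omega_1}$ is a sequence of dense subsets of $\dot\Q$. Let $\dot{\mathbb{C}}$ be a $\P*\dot\Q$-name for the set of increasing continuous sequences of countable successor length in $B=(S^\lambda_\omega)^\V\setminus E$, ordered by end-extension. By density, $B$ is unbounded in $\lambda$.

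We first check that $\mathbb{S}=\P_{\le\bar p}*\dot\Q*\dot{\mathbb{C}}$ is proper. Let $M\prec H_\chi$ be countable, containing $\mathbb{S}$ and a condition $\langle p,\dot q,\dot t\,\rangle$, and let $\alpha=\sup(M\cap\lambda)$. The union of a tame, $M$-generic $\omega$-sequence below $p$ is an $(M,\P)$-generic condition which forces $\alpha\in B$. Extend $\dot q$ to a name for an $(M[\dot G],\dot\Q)$-generic condition. If $G*H$ is generic and contains these two conditions, then $M[G*H]\cap\lambda=M\cap\lambda$. So the union of an $M[G*H]$-generic $\omega$-sequence in $\mathbb{C}$ below $t$ is cofinal in $\alpha$, and appending $\alpha$ to it gives a generic condition. Thus $\mathbb{S}$ is proper. In particular, the generic sequence added by $\mathbb{C}$, being cofinal in $\lambda$, has length $\omega_1$.

By a standard form of $\PFA$ (see the proof of \cite[Theorem 2.53]{Woodin}), there are an $N\prec H_\chi$ of size $\omega_1$, containing all countable ordinals and all relevant objects, and a filter $g$ on $\mathbb{S}\cap N$ which meets every dense subset of $\mathbb{S}$ in $N$. Let $p^*$ be the union of the first coordinates of the members of $g$. Its height is $\gamma=\sup(N\cap\lambda)$. Let $\beta_i$ be the value which $g$ decides for the $i$-th entry of the generic sequence. The $\beta_i$ are increasing and cofinal in $\gamma$, and none is in $e^{p^*}$. If $i$ is a limit ordinal, then $\beta_i=\sup_{k<i}\beta_k$: the set $N\cap\beta_i$ is cofinal in $\beta_i$ because $\cf(\beta_i)=\omega$, and by genericity, each of its members is below some $\beta_k$ with $k<i$.

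So $e^{p^*}$ avoids a club in $\gamma$, and $p^*$ is a condition, by Lemmas \ref{lem:free}\ref{item:limit} and \ref{lem:Punion}. It extends $\bar p$, and it forces that the second coordinates of the members of $g$ generate a filter on $\dot\Q$ which meets every $\dot D_i$.
\end{proof}

\begin{cor}
Relative to a supercompact cardinal, $\PFA+\SSR+\neg\FRP$ is consistent.
\end{cor}

\begin{proof}
Start in a model of $\PFA+\MAplus$. By Facts \ref{fact:MA} and \ref{fact:SSR}\ref{item:SCH}, $2^{\beth_\omega}=\beth_\omega^+$ there. Apply Theorem \ref{thm:gch} and Lemma \ref{lem:PFA} with $\lambda=\beth_\omega^+$.
\end{proof}

Theorem \ref{thm:gch} treats one cardinal at a time, which leaves the following open.

\begin{question}
Is $\GCH+\SSR$ consistent with the failure of $\FRP(\mu^+)$ for all singular cardinals $\mu$ of countable cofinality simultaneously?
\end{question}

\end{document}
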